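\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\B}{\mathfrak B}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ators}{A_{\mathrm{tors}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

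\begin{document}

\title{Sharp Manin--Mumford estimates in arithmetic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldi, Richard and Ullmo proved a Manin--Mumford theorem for the reductions, modulo varying primes, of whole Galois orbits of torsion points of an abelian variety. We show that a polynomially small part of an orbit is enough, and we find the exponent. If a $d$-dimensional subvariety of bounded degree of a special fibre contains a proportion $\rho$ of a reduced orbit, then it contains a coset of order $O(\rho^{-(d+1)-\eps})$ meeting that orbit. The bound is uniform in the prime, it holds for torsion points of any order, and $d+1$ is best possible. We also determine which abelian subvarieties occur. This gives an equidistribution theorem and a complete list of the Zariski closures of reduced orbits, correcting the earlier description of the $p$-primary case.
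\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $K$ be a number field with absolute Galois group $G_K$. Let $\mathcal A$ be an abelian scheme of relative dimension $g\geq1$ over a ring $\Oo_{K,S}$ of $S$-integers, with generic fibre $A$. For a maximal ideal $\p$ of residue characteristic $p$, we write $A_\p$ for the geometric fibre, identified with its group of points, and we choose a reduction map $\pi_\p:A(\overline K)\to A_\p$. A set of the form
\[
E=\pi_\p(G_K\cdot a),\qquad a\in\Ators,
\]
is called a \emph{special $0$-cycle}. Since all points of $A_\p$ are torsion, the Manin--Mumford theorem has no analogue for single points of the closed fibres. It does have one for these cycles, in line with the arithmetic conjectures of Richard \cite{Ric}.

\begin{thm}[Baldi--Richard--Ullmo {\cite[Thms.~1.2 and 1.4]{BRU}}]\label{bru}
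The Zariski closure in $\mathcal A$ of a union of special $0$-cycles is a finite union of closures of torsion cosets of $A_{\overline K}$ and of cosets in closed fibres. If the torsion points have order prime to the residue characteristics, the latter cosets are translates of reductions of abelian subvarieties of $A_{\overline K}$.
\end{thm}

The proof builds on Hindry's method \cite{Hin}, and starts from a subvariety that contains entire cycles. When $\p$ is fixed and the orders are prime to $p$, the problem can also be approached through non-archimedean equidistribution of small points \cite{CL}. See Xie--Yang \cite{XY} and Yap \cite[Prop.~2.1]{Yap} for recent uses of this idea.

Two questions remain. How large a part of a special $0$-cycle can lie on a subvariety that is not special? Which cosets appear when the orders are divisible by $p$? We answer both.

\subsection{Main results}
As in \cite[Sec.~2.1]{BRU}, we enlarge $K$ so that $R:=\End(A)$ equals $\End(A_{\overline K})$. This only cuts each cycle into boundedly many pieces. We give $E$ the probability measure $\mu_E$ which is the image of the uniform measure on $G_K\cdot a$. It is uniform when $p\nmid\ord(a)$. For a subset $Y$ and a subgroup $H$ of an abelian group, $\ord(Y+H)$ is the least $n\geq1$ with $nY\subset H$.

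Degrees are taken with respect to a fixed relatively very ample line bundle $\mathcal L$. A closed subset of $A_\p$ is \emph{defined in degree $D$} if it is an intersection of supports of effective divisors algebraically equivalent to $\mathcal L^{\otimes D}$. Closed subsets of degree at most $D$ are examples. Throughout, implied constants may depend on $K$, $\mathcal A$, $\mathcal L$ and a small $\eps>0$, but \emph{never on $\p$, on the cycle or on the subvariety}. An exponent $O(1)$ depends only on $g$.

We call an abelian subvariety of $A_\p$ \emph{admissible} if it has the form
\begin{equation}\label{adm}
B_\p+\overline{e\cdot A_\p[p^\infty]}^{\,\mathrm{Zar}},
\end{equation}
where $B_\p$ is the reduction of an abelian subvariety $B\subset A$ and $e\in R\otimes\Z_p$. Every abelian subvariety $\B\subset A_\p$ contains a largest admissible one, denoted $\B^\ad$ (see Section \ref{subvar}).

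\begin{thm}\label{main}
Let $E=\pi_\p(G_K\cdot a)$ be a special $0$-cycle, and let $V\subset A_\p$ be a closed subset of dimension $d$, defined in degree $D$. Let $F\subset E\cap V$ have mass $\rho=\mu_E(F)>0$. Then there are $x\in F$ and an abelian subvariety $\B$ of degree at most $D^g\deg A$ such that $x+\B\subset V$ and
\begin{equation}\label{mainbound}
\ord(E+\B^\ad)\ll\left(D^{g}\rho^{-(d+1)}+D^{O(1)}\rho^{-d}\right)^{1+\eps}.
\end{equation}
If $p\nmid\ord(a)$, the same bound holds for $\ord(a+B)$, where $B\subset A$ is the largest abelian subvariety with $B_\p\subset\B$.
\end{thm}

For the fibres of a fixed closed subscheme of $\mathcal A$, which is the setting of Theorem \ref{bru}, the bound is $O(\rho^{-(d+1)-\eps})$. For instance, let $A$ be simple and let $a$ have order $N$ prime to $p$. Then every $V\neq A_\p$ of bounded degree satisfies
\[
\mu_E(V)\ll N^{-\frac1{d+1}+\eps}.
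\]

The second term in \eqref{mainbound} is not needed if we ask only for a coset of small order in the fibre.

\begin{thm}\label{weak}
In the situation of Theorem \ref{main}, there are $x\in F$ and an abelian subvariety $\B$, of some dimension $b$, such that $x+\B\subset V$ and
\[
\ord(x+\B)^{1-\eps}\deg\B\ll D^{g-b}\rho^{-(d+1-b)}.
\]
\end{thm}

Already for $\rho=1$ this improves \cite[Prop.~3.1]{BRU}, whose proof gives an exponent of $D$ that grows exponentially with $d$ and depends on Serre's constant. For bounds of comparable shape in characteristic zero, see Galateau--Mart\'inez \cite{GM}. The next result shows that the quantity $D^g\rho^{-(d+1)}$ cannot be improved by a power of either variable.

\begin{thm}\label{sharp}
Let $d\geq1$ and $g=d+1$, and let $A$ be the $g$-th power of the elliptic curve $y^2=x^3-x$ over $\Q(i)$. Fix $0\leq\beta\leq1$ and a prime $\p$ above a large enough $p\equiv1\pmod 4$. As $q\to\infty$ through powers of $p$, there are $E,V,F$ as in Theorem \ref{main} with
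\[
D\ll q^\beta,\qquad \rho\geq q^{\beta-1-o(1)},\qquad \ord(x)=q^{g+o(1)}\ \text{ for all }x\in E,
\]
such that no coset of positive dimension contained in $V$ meets $F$.
\end{thm}

We turn to the qualitative consequences. A closed subset of $\mathcal A$ is called \emph{basic} if it is the closure of a torsion coset of $A_{\overline K}$, or the image of $E+\Cc$ for a special $0$-cycle $E\subset A_\p$ and an admissible $\Cc\subset A_\p$. We also view $E$ and $\mu_E$ on $\mathcal A$.

\begin{cor}\label{equi}\
\begin{enumerate}
\item Every sequence of special $0$-cycles has a subsequence $(E_n)$ that lies in a basic set $\mathcal Z$ and is equidistributed there in the following sense. We have $\mu_{E_n}(\mathcal W)\to0$ for every nowhere dense closed $\mathcal W\subset\mathcal Z$, and the mass of each irreducible component of $\mathcal Z$ stays bounded away from $0$.
\item The Zariski closures of unions of special $0$-cycles are exactly the finite unions of basic sets.
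\end{enumerate}
For torsion points of order prime to the residue characteristics, only the subvarieties $\Cc=B_\p$ are needed.
\end{cor}

This contains Theorem \ref{bru}. For arbitrary orders, \cite[Thm.~1.7]{BRU} asserts that each vertical component $\alpha+\B$ satisfies $\B\subset B_\p$ for some $B\subset A$ with $B_\p/\B$ of $p$-rank zero. That statement has to be replaced by Corollary \ref{equi}(2), as the following example shows.

\begin{ex}\label{qm}
Let $A$ be an abelian surface such that $R\otimes\Q$ is an indefinite quaternion division algebra over $\Q$, so that $A$ is geometrically simple. After enlarging $K$, it has a prime $\p$ of good ordinary reduction \cite{Ogu}. The surface $A_\p$ is not simple, because a simple ordinary abelian variety over $\overline\FF_p$ has a commutative endomorphism ring. Let $\B\subset A_\p$ be an elliptic curve.

The simple four-dimensional algebra $R\otimes\Q_p$ acts on the plane $V_pA_\p$, so it equals $\End(V_pA_\p)$. Some $e\in R\otimes\Z_p$ therefore has image $V_p\B$. The group $e\cdot A[p^\infty]$ is a union of Galois orbits, and its reduction $\B[p^\infty]$ has closure $\B$. But the only $B$ with $\B\subset B_\p$ is $A$, and $A_\p/\B$ has $p$-rank one. The step of \cite{BRU} that fails is Proposition 5.4, when the central idempotent is not defined over $\Q$. Theorem \ref{bru} is not affected.
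\end{ex}

Finally, the method covers the division points of the Mordell--Lang problem.

\begin{thm}\label{division}
Let $a\in A(\overline K)$ have a non-zero multiple in $A(K)$, and define $E$ and $\mu_E$ as above. Then the first assertion of Theorem \ref{main} holds with the difference set $E-E$ in place of $E$ in \eqref{mainbound}. The implied constant does not depend on $a$.
\end{thm}

\begin{rmk}
We do not know whether the second term of \eqref{mainbound} can always be deleted. The first term dominates when $D$ is bounded, and also when $\rho\leq D^{-O(1)}$. Our exponents are optimal for the class of all abelian varieties. We do not determine the best exponents for each individual $A$.
\end{rmk}

\subsection{Strategy of the proof and outline of the paper}
Section \ref{prelim} collects the known results that we use. The proof of Theorem \ref{main} then has three steps.

\subsubsection{Finding a coset}
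By Serre's theorem on homotheties, $E$ is a union of large subsets of cyclic groups. In Section \ref{cyclic} we intersect $V$ with its translates by elements of such a group. Unlike the multiplications in Hindry's method, translations do not raise degrees. The count is in the spirit of the Larsen--Pink inequality \cite{LP}. The exponent $d+1$ is familiar from bounds for roots of sparse polynomials \cite{CFK}, and from the incidence theorem of Milojevi\'c--Sudakov--Tomon \cite[Thm.~1.1]{MST}. We need a version that produces the coset and is sharp in the degree.

\subsubsection{From one coset to the whole orbit}
An abelian subvariety of $A_\p$ defines a subgroup of $\Ators$ that need not be Galois stable. In Section \ref{subgroups} we bound the part of a Galois orbit that lies in an arbitrary subgroup. The saving has exponent $1-\eps$ because, by a theorem of Pink, the monodromy groups are generated by cocharacters with weights $0$ and $1$. This step replaces the limiting arguments of \cite[Prop.~4.8]{BRU}, which treat a fixed positive proportion at a fixed prime.

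\subsubsection{Lifting}
In Section \ref{lifting} we show that a Galois stable subgroup reducing into $\B$ nearly reduces into $\B^\ad$. Away from $p$, this is a quantitative form of the descent argument of \cite[Lem.~4.3]{BRU}. A determinant of traces handles all primes at once, including $p$. We then prove Theorem \ref{main}, Corollary \ref{equi} and Theorem \ref{division}. Section \ref{optimal} proves Theorem \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection{The Galois action}
For $c\geq1$, the \emph{Lang group} $L(c)$ is the group of $c$-th powers in $\widehat\Z^\times$. It acts on every torsion abelian group. Let $\Gamma_\ell$ be the image of $G_K$ in $\GL(T_\ell A)$, let $\mathcal G_\ell$ be its Zariski closure over $\Z_\ell$, and let $G_\ell$ be the generic fibre of $\mathcal G_\ell$.

\begin{thm}\label{galois}
The image of $G_K$ in $\operatorname{Aut}(\Ators)$ contains $L(c)$ for some $c$ \textup{(Serre)}. Moreover, the following hold after a finite Galois extension of $K$.
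\begin{enumerate}
\item \textup{(Serre.)} Every $G_\ell$ is connected, and the image of $G_K$ is $\prod_\ell\Gamma_\ell$.
\item \textup{(Bogomolov, Serre, Wintenberger.)} The index $[\mathcal G_\ell(\Z_\ell):\Gamma_\ell]$ is bounded independently of $\ell$.
\item \textup{(Faltings, Larsen--Pink, Wintenberger.)} Every $G_\ell$ is reductive. For large $\ell$, the group scheme $\mathcal G_\ell$ is reductive, and the $\Z_\ell$-span of $\Gamma_\ell$ is the commutant of $R$ in $\End(T_\ell A)$.
\item \textup{(Pink.)} Over $\overline\Q_\ell$, the group $G_\ell$ is generated by the images of cocharacters whose weights on $V_\ell A$ lie in $\{0,1\}$.
\end{enumerate}
\end{thm}

For the first assertion see \cite{Win} or \cite[Thm.~2.1]{BRU}. Items (1)--(3) are collected in \cite[Sec.~2]{LLZ}; see also \cite{Fal,Win,Zyw}. Item (4) is \cite[Thm.~3.18]{Pin}.

The next lemma is a standard argument of Tate and Zarhin.

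\begin{lemma}\label{isog}
There is an integer $c_0\geq1$ such that, for every $n$ and every $G_K$-stable subgroup $H\subset A[n]$, some $e\in R$ satisfies $c_0H\subset eA[n]\subset H$.
\end{lemma}

\begin{proof}
The $K$-isogeny class of $A$ contains finitely many isomorphism classes \cite{Fal,Zar}. So there is an isogeny $\alpha:A\to A/H$ whose degree divides a fixed integer $c_0$. Multiplication by $n$ induces $\psi:A/H\to A$, and $\psi((A/H)[n])=H$. Since $\alpha(A[n])$ contains $c_0(A/H)[n]$, we may take $e=\psi\alpha$.
\end{proof}

\subsection{Degrees and abelian subvarieties}\label{subvar}
The class of closed sets defined in degree $D$ is stable under translations and intersections. For an irreducible closed $Y\subset A_\p$, put $w(Y)=D^{\dim Y}\deg Y$.

\begin{lemma}[B\'ezout]\label{bezout}
If $W$ is defined in degree $D$, then $\sum w(Y')\leq w(Y)$, the sum being over the irreducible components $Y'$ of $Y\cap W$.
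\end{lemma}

\begin{proof}
Finitely many divisors define $W$, and we intersect with them one at a time. At each step an irreducible set is either kept, or replaced by sets of dimension one less whose total degree is at most $D$ times its own.
\end{proof}

Let $\dagger$ be the Rosati involution of $\mathcal L$ on $\End(A_\p)\otimes\Q$. It extends the one on $R\otimes\Q$. For an abelian subvariety $\iota:\B\to A_\p$, the element $e_\B=\iota\,\phi_{\iota^*\mathcal L}^{-1}\,\hat\iota\,\phi_{\mathcal L}$ is a symmetric idempotent with image $\B$. The degree of $\phi_{\iota^*\mathcal L}$ divides $(\deg\B)^2$. Hence
\[
u_\B:=(\deg\B)^2(1-e_\B)
\]
is a symmetric endomorphism of $A_\p$, and $\B$ is the largest abelian subvariety that it kills.

\begin{lemma}\label{count}
Let $\Delta\geq1$. The number of abelian subvarieties of $A_\p$ of degree at most $\Delta$ is $\ll\Delta^{O(1)}$. Outside a finite set of primes $\p$ depending on $\Delta$, each of them is the reduction of an abelian subvariety of $A$, taken from a finite list depending only on $\Delta$.
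\end{lemma}

\begin{proof}
The symmetric endomorphisms form a lattice of rank at most $4g^2$, on which $\operatorname{Tr}(f^2)$ is positive definite and integer valued. We have $\operatorname{Tr}(u_\B^2)\leq2g\Delta^4$, so the first claim follows by packing balls.

The graph of $u_\B$ is an abelian variety of degree bounded in terms of $\Delta$, so it has one of finitely many Hilbert polynomials. The corresponding part of the endomorphism scheme of $\mathcal A$ is proper and unramified over $\Oo_{K,S}$, hence finite. It is flat away from finitely many primes. At the other primes $u_\B$ therefore lifts to one of finitely many elements of $R$, and $\B$ is the reduction of the neutral component of the kernel of that element.
\end{proof}

The reduction map $A[n]\to A_\p[n]$ is surjective for every $n$. So \eqref{adm} is the closure of the reduction of the divisible $G_K$-stable group $B_{\mathrm{tors}}+eA[p^\infty]$. Right ideals of $R\otimes\Q_p$ are principal and $A[p^\infty]$ is divisible. Hence every right ideal $I\subset R\otimes\Z_p$ contains an element $e$ with
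\begin{equation}\label{principal}
I\cdot A[p^\infty]=e\cdot A[p^\infty].
\end{equation}
In particular a sum of admissible subvarieties is admissible, and $\B^\ad$ is well defined.

\section{Parts of a Lang orbit, Theorem \ref{weak}}\label{cyclic}

\subsection{Statement of the main proposition}
Fix $c\geq1$ and put $L=L(c)$. In this section implied constants may also depend on $c$.

\begin{prop}\label{key}
Let $V\subset A_\p$ have dimension $d$ and be defined in degree $D$. Let $O=L\cdot y$ be an orbit in $A_\p$, and let $F\subset O\cap V$ satisfy $\#F=\rho\,\#O>0$. Then there are $x\in F$ and an abelian subvariety $\B$, of some dimension $b$, such that $x+\B\subset V$ and
\[
\deg\B\leq D^{g-b}\deg A,\qquad \ord(x+\B)^{1-\eps}\deg\B\ll D^{g-b}\rho^{-(d+1-b)}.
\]
\end{prop}

This implies Theorem \ref{weak}. Indeed, for $c$ as in Theorem \ref{galois} the measure $\mu_E$ is $L$-invariant. So a set of mass $\rho$ fills a proportion at least $\rho$ of some $L$-orbit.

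\subsection{Proof of Proposition \ref{key}}
\subsubsection{Choice of $\B$}
Consider the quadruples $(W,\B,F',r)$, with $\B$ an abelian subvariety and $r$ an integer, such that
\begin{itemize}
\item $W\subset V$ is defined in degree $D$, and $W+\B=W$;
\item $F'\subset F\cap W$ and $\#F'\geq4^{r-d}\#F$;
\item $\dim_xW\leq\dim\B+r\leq d$ for all $x\in F'$.
\end{itemize}
Here $\dim_x$ is the local dimension at $x$. One such quadruple is $(V,0,F,d)$. We always have $r\geq0$, because $x+\B\subset W$ for $x\in F'$. Fix a quadruple with $r$ minimal, and put $b=\dim\B$.

\begin{lemma}\label{half}
If $Z\supsetneq\B$ is closed and irreducible, then $x+Z\subset W$ for at most half of the points $x\in F'$.
\end{lemma}

\begin{proof}
The set $W_Z=\bigcap_{z\in Z}(W-z)$ is contained in $W$, stable under $\B$, and defined in degree $D$. Suppose that it contains more than half of $F'$. Fewer than $\#F'/4$ of these points satisfy $\dim_xW_Z<b+r$. Otherwise they would form, with $W_Z$ and $\B$, a quadruple with last entry $r-1$. So the set $F''$ of $x\in F'\cap W_Z$ with $\dim_xW_Z=b+r$ has at least $\#F'/4$ elements.

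Let $x\in F''$, and let $Y\ni x$ be a component of $W_Z$ of dimension $b+r$. The set $Y+Z$ is closed and irreducible, and $Y\subset Y+Z\subset W$. Since $\dim_xW\leq b+r$, we get $Y+Z=Y$. Thus $Y$ is stable under the abelian subvariety $\B'\supsetneq\B$ generated by $Z$, and $x\in W_{\B'}$. Now the quadruple $(W_{\B'},\B',F'',b+r-\dim\B')$ contradicts the minimality of $r$.
\end{proof}

\subsubsection{Counting chains}
Call a tuple $(x_0,\dots,x_r)\in O^{r+1}$ \emph{good} if there is a chain
\[
Y_0\supset Y_1\supset\dots\supset Y_r=x_0+\B
\]
in which $Y_0$ is a component of $W$, and $Y_j$ is a component of $Y_{j-1}\cap(W+x_0-x_j)$ for $j\geq1$. We estimate the proportion of good tuples in two ways.

First choose $x_0,\dots,x_r$ in $F'$, independently and uniformly. Let $Z_0$ be a component of $W-x_0$ containing $\B$, so that $\dim Z_0\leq b+r$. Once $x_j$ is chosen, let $Z_j$ be a component of $Z_{j-1}\cap(W-x_j)$ containing $\B$. If $Z_{j-1}\neq\B$, Lemma \ref{half} shows that $\dim Z_j<\dim Z_{j-1}$ with conditional probability at least $1/2$. Hence $Z_r=\B$ with probability at least $2^{-r}$. In that case the tuple is good, with $Y_j=x_0+Z_j$. So the proportion of good tuples in $O^{r+1}$ is at least
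\begin{equation}\label{lower}
2^{-r}(4^{-d}\rho)^{r+1}.
\end{equation}

On the other hand, being good depends only on the images of the $x_j$ in $A_\p/\B$. Put $m=\ord(y+\B)$, which is also $\ord(x+\B)$ for every $x\in O$. The image of a uniform point of $O$ is uniform in an $L$-orbit of cardinality
\[
m'=\#\{t^c: t\in(\Z/m\Z)^\times\}\geq\frac{\varphi(m)}{2c^{\omega(m)}}\gg m^{1-\eps/(g+1)},
\]
where $\omega(m)$ is the number of primes dividing $m$. The differences $x_0-x_j$ lie in the group generated by $y$, so together they take at most $m^r$ values modulo $\B$. Fix these values. By repeated use of Lemma \ref{bezout}, the sum of $w(Y_r)$ over all possible ends of chains is at most $D^g\deg A$. There are therefore at most $D^{g-b}\deg A/\deg\B$ possibilities for $x_0+\B$. Good tuples exist, so this number is at least $1$, which is the first inequality of the proposition. Comparing with \eqref{lower} gives
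\[
\rho^{r+1}\ll\frac{m^r}{(m')^{r+1}}\cdot\frac{D^{g-b}}{\deg\B}\ll\frac{D^{g-b}}{m^{1-\eps}\deg\B}.
\]
Since $r\leq d-b$, any $x\in F'$ has the required properties.\qed

\section{Galois orbits in arbitrary subgroups}\label{subgroups}

\subsection{Statement}
The result of this section does not involve reduction.

\begin{thm}\label{nonconc}
Let $H'\subset\Ators$ be any subgroup, and put $H=\bigcap_{\sigma\in G_K}\sigma H'$. For $a\in\Ators$, the proportion of $G_K\cdot a$ that lies in $H'$ is $\ll\ord(a+H)^{-1+\eps}$.
\end{thm}

We deduce it from an estimate for the small values of a linear form on $\Gamma_\ell$. Absolute values are normalised by $|\ell|=\ell^{-1}$, and Haar measures of compact groups have total mass one.

\subsection{Small values of multi-affine polynomials}
A polynomial is \emph{multi-affine} if it has degree at most one in each variable.

\begin{lemma}\label{multi}
Let $\sF$ be an \'etale $\Q_\ell$-algebra of degree $n$ with splitting field $\sM$, and let $z_1,\dots,z_n:\sF\to\sM$ be the algebra homomorphisms. Let $P\in\sM[Z_1,\dots,Z_n]$ be multi-affine, with a coefficient of absolute value at least $1$. For every integer $k\geq1$,
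\[
\vol\{t\in\Oo_\sF:|P(z_1(t),\dots,z_n(t))|\leq\ell^{-k}\}\leq C\,k^n\ell^{-k}.
\]
Here $C$ depends only on $\ell$ and $\sF$, and only on $n$ if $\sF$ is unramified.
\end{lemma}

\begin{proof}
In this proof implied constants have the dependence stated for $C$. Note that $[\sM:\Q_\ell]\leq n!$. Put $\delta=\ell^{-k}$. We may assume that the largest coefficients of $P$ are units. Among the monomials with unit coefficient choose one of maximal degree, say $Z_1\cdots Z_s$. Put $P_0=P$ and $P_i=\partial P_{i-1}/\partial Z_i$ for $1\leq i\leq s$. As functions on $\Oo_\sF$ we have $|P_i|\leq1$. Also $|P_s|=1$, since the constant term is the only unit coefficient of $P_s$.

If $|P_0|\leq\delta$ at a point, let $j<s$ be the last index with $|P_j|\leq\delta$ there. Put $\delta_i=|P_i|\in(\delta,1]$ for $j<i<s$. There are $\ll k^n$ possibilities for $(j,\delta_{j+1},\dots,\delta_{s-1})$. It suffices to show that the set $\Omega$ corresponding to one of them has volume $\ll\delta$. Put $\eta=\delta_{j+1}\cdots\delta_{s-1}$ and consider
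\[
\Phi=(\Phi_1,\dots,\Phi_n)=(Z_1,\dots,Z_j,\ P_j,\dots,P_{s-1},\ Z_{s+1},\dots,Z_n).
\]
On $\Omega$ we have bounds $|\Phi_i|\leq\eta_i$ with $\prod\eta_i=\delta\eta$. Since $P_i$ does not involve $Z_1,\dots,Z_i$, the Jacobian matrix of $\Phi$ is triangular, with determinant $P_{j+1}\cdots P_s$. In $\Z_\ell$-coordinates on $\Oo_\sF$, the Jacobian determinant therefore has absolute value $|\operatorname{disc}\sF|^{1/2}\eta\gg\eta$ on $\Omega$.

Write $\Phi_i=\sum_\nu\Phi_{i,\nu}\,\omega_\nu$ in a $\Z_\ell$-basis $(\omega_\nu)$ of $\Oo_\sM$. The $\Phi_{i,\nu}$ are polynomial maps $\Z_\ell^n\to\Q_\ell$ of degree at most $n$, and $|\Phi_{i,\nu}|\ll|\Phi_i|$. By multilinearity of the determinant, at each point of $\Omega$ one of the $[\sM:\Q_\ell]^n$ maps $(\Phi_{1,\nu_1},\dots,\Phi_{n,\nu_n})$ has Jacobian determinant of absolute value $\gg\eta$. Such a map sends $\Omega$ into a box of volume $\ll\delta\eta$. By B\'ezout's theorem, each of its fibres has at most $n^n$ points with non-zero Jacobian. The change of variables formula now gives $\eta\vol(\Omega)\ll\delta\eta$.
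\end{proof}

\subsection{Small values of matrix coefficients}

\begin{prop}\label{coeff}
Assume \textup{(1)--(4)} of Theorem \ref{galois}. Let $\ell$ be any prime, and let $f$ be a $\Q_\ell$-linear form on $\End(V_\ell A)$ with $\max_{\Gamma_\ell}|f|=1$. Then, uniformly in $\ell$, $f$ and $k\geq1$,
\[
\vol\{\gamma\in\Gamma_\ell:|f(\gamma)|\leq\ell^{-k}\}\ll k^{O(1)}\ell^{-k}.
\]
\end{prop}

To prove this, fix a maximal torus $\mathbf T$ of $G_\ell$ over $\Q_\ell$. For large $\ell$ the reductive group scheme $\mathcal G_\ell$ is quasi-split, and we take $\mathbf T$ to come from a maximal torus of a Borel subgroup over $\Z_\ell$. Let $\mathcal I$ be the set of idempotents $e\in\End(V_\ell A\otimes\overline\Q_\ell)$ for which $z\mapsto1+(z-1)e$ is a cocharacter of $\mathbf T$. Each of them is a sum of projectors onto weight spaces of $\mathbf T$, so $\#\mathcal I\leq4^g$.

The finite Galois set $\mathcal I$ corresponds to an \'etale $\Q_\ell$-algebra $\sF$, with splitting field $\sM$ and homomorphisms $z_e:\sF\to\sM$ indexed by $e\in\mathcal I$. The elements of $\mathcal I$ are defined over $\sM$. For large $\ell$ the torus splits over an unramified extension of $\Z_\ell$. Then $\sF$ is unramified, and the elements of $\mathcal I$ preserve $T_\ell A\otimes\Oo_\sM$. By a \emph{word} we mean a product of elements $\gamma e\gamma^{-1}$ with $\gamma\in\Gamma_\ell$ and $e\in\mathcal I$.

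\begin{lemma}\label{words}
There are at most $4g^2$ words, each of length at most $4g^2$, whose $\Oo_\sM$-span contains $\ell^{n_\ell}\Gamma_\ell$ for some $n_\ell\geq0$. For large $\ell$ we can take $n_\ell=0$.
\end{lemma}

\begin{proof}
An algebra of dimension at most $4g^2$ over a field has a basis consisting of products of at most $4g^2$ elements of any given generating set.

The $\overline\Q_\ell$-algebra spanned by the words is normalised by $\Gamma_\ell$, hence by $G_\ell$. Every cocharacter of $G_\ell$ is conjugate to one of $\mathbf T$. So this algebra contains the images of all cocharacters with weights in $\{0,1\}$, and by (4) it contains $\Gamma_\ell$. Since $\Gamma_\ell$ is compact, the first assertion follows.

Next, the cocharacters given by $\mathcal I$ span $X_*(\mathbf T)\otimes\Q$. Indeed, this space is the sum of its central part and of the coroot spaces of the simple factors. The latter are non-trivial, pairwise non-isomorphic, irreducible representations of the Weyl group. Our span is stable under the Weyl group. By (4), it projects onto the central part, and non-trivially to each coroot space. So it is the whole space. It follows that these cocharacters separate the weights of $\mathbf T$. Every weight projector is therefore a product of elements $e$ and $1-e$ with $e\in\mathcal I$.

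Now let $\ell$ be large. Let $\mathcal R$ be the algebra, over the residue field of $\sM$, spanned by the reductions of the words. It contains the weight projectors, hence $\mathbf T(\FF_\ell)$. It is normalised by the image $\overline\Gamma_\ell$ of $\Gamma_\ell$ in $\mathcal G_\ell(\FF_\ell)$. Let $\mathbf U^\pm$ be the unipotent radicals of our Borel subgroup and of its opposite. By (2), $\overline\Gamma_\ell$ has index less than $\ell$, so it contains the $\ell$-groups $\mathbf U^\pm(\FF_\ell)$.

Evaluate the sum of the positive coroots at a generator of $\FF_\ell^\times$. For large $\ell$ this gives $t\in\mathbf T(\FF_\ell)$ on which no root is trivial. The map $v\mapsto vtv^{-1}t^{-1}$ from $\mathbf U^\pm(\FF_\ell)$ to itself is then injective, hence bijective, and its values lie in $\mathcal R$. By the Bruhat decomposition, $\mathcal R$ contains $\mathcal G_\ell(\FF_\ell)$.

The words lie in the commutant of $R$ in $\End(T_\ell A\otimes\Oo_\sM)$. This commutant is a direct summand, and by (3) it is spanned by $\Gamma_\ell$. Its reduction is thus equal to $\mathcal R$. By Nakayama's lemma it is spanned by any words whose reductions form a basis of $\mathcal R$.
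\end{proof}

\begin{proof}[Proof of Proposition \ref{coeff}]
For $t\in\sF$ put $\nu(t)=\prod_{e\in\mathcal I}(1+z_e(t)e)$. This product is Galois invariant, and $1+t\mapsto\nu(t)$ is a continuous homomorphism $\Oo_\sF^\times\to\mathbf T(\Q_\ell)$. For large $\ell$ its values lie in $\mathcal G_\ell(\Z_\ell)$. By (2), the set
\[
U=\{t\in\Oo_\sF:\ 1+t\in\Oo_\sF^\times,\ \nu(t)\in\Gamma_\ell\}
\]
has volume $\gg1$, uniformly in $\ell$.

Write the words of Lemma \ref{words} one after another, and let $\gamma_1,\dots,\gamma_J$ be the conjugating elements that occur, in order. Thus $J\leq16g^4$. The product
\[
\Psi(t_1,\dots,t_J)=\prod_{j=1}^J\gamma_j\nu(t_j)\gamma_j^{-1}
\]
is a multi-affine polynomial in the variables $z_e(t_j)$, and each of our words is one of its coefficients. For $\gamma\in\Gamma_\ell$ we have $\max_{\gamma\Gamma_\ell}|f|=1$. By Lemma \ref{words}, the polynomial $\ell^{-n_\ell}f(\gamma\Psi)$ therefore has a coefficient of absolute value at least $1$. Lemma \ref{multi}, applied to $\sF^J$, gives
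\[
\vol\{t\in U^J:|f(\gamma\Psi(t))|\leq\ell^{-k}\}\ll k^{O(1)}\ell^{-k}.
\]
The constant is uniform, because only finitely many $\ell$ have $n_\ell>0$ or $\sF$ ramified. Now integrate over $\gamma$. For $t\in U^J$ we have $\Psi(t)\in\Gamma_\ell$, so $\gamma\mapsto\gamma\Psi(t)$ preserves the Haar measure. The integral is thus $\vol(U)^J$ times the volume we want to bound.
\end{proof}

\subsection{Proof of Theorem \ref{nonconc}}
Let $K'/K$ be a finite Galois extension over which (1)--(4) hold, and put $H_1=\bigcap_{\sigma\in G_{K'}}\sigma H'$. Apply Lemma \ref{isog} over $K'$ to the groups $H_1[n]$. The groups $eA[n]$ are $G_K$-stable, so we get $c_0H_1\subset H$. Every conjugate of $a$ therefore has order at least $\ord(a+H)/c_0$ modulo $H_1$. Splitting $G_K\cdot a$ into $G_{K'}$-orbits, we may assume that $K'=K$.

Let $N=\ord(a+H)$, let $\ell^k$ exactly divide $N$ with $k\geq1$, and let $a_\ell$ be the $\ell$-primary part of $a$. Modulo $H'$, all conjugates of $a_\ell$ are killed by $\ell^k$, and one of them has order $\ell^k$. Choose a character $\chi:A[\ell^\infty]\to\Q_\ell/\Z_\ell$ that is trivial on $H'\cap A[\ell^\infty]$ and takes a value of order $\ell^k$ at that conjugate. The module $\End(T_\ell A)$ is free, so there is a linear form $f$ with
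\[
\chi(\gamma a_\ell)=\ell^{-k}f(\gamma)\bmod\Z_\ell\qquad\text{for all }\gamma\in\End(T_\ell A).
\]
Then $\max_{\Gamma_\ell}|f|=1$, and $\gamma a_\ell\in H'$ implies $|f(\gamma)|\leq\ell^{-k}$. By (1), these conditions are independent for different $\ell$. By Proposition \ref{coeff}, there is a constant $C$ such that the proportion in question is at most
\[
\prod_{\ell^k\|N}Ck^{O(1)}\ell^{-k}\ll N^{-1+\eps}.\qed
\]

\section{Lifting and equidistribution, Theorem \ref{main}}\label{lifting}

\subsection{Galois stable subgroups that reduce into $\B$}
For an abelian subvariety $\B\subset A_\p$, put
\[
H_\B=\{h\in\Ators:\pi_\p(\sigma h)\in\B\text{ for all }\sigma\in G_K\}.
\]

\begin{prop}\label{lift}
There is a positive integer $M\ll(\deg\B)^{O(1)}$ such that $\pi_\p(MH_\B)\subset\B^\ad$. Moreover, the points of $MH_\B$ of order prime to $p$ lie in an abelian subvariety $B\subset A$ with $B_\p\subset\B$.
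\end{prop}

Write $u=u_\B$ and $R_\ell=R\otimes\Z_\ell$. For every prime $\ell$, including $p$, let $T_\ell A_\p$ be the inverse limit of the groups of points $A_\p[\ell^n]$. Consider the right ideals
\[
I=\{e\in R:ue=0\},\qquad I_\ell=\{e\in R_\ell:ue=0\text{ on }T_\ell A_\p\}.
\]
For $\ell\neq p$ the ring $\End(A_\p)\otimes\Z_\ell$ acts faithfully on $T_\ell A_\p$, so $I_\ell=I\otimes\Z_\ell$. This can fail for $\ell=p$, as it does in Example \ref{qm}.

\begin{lemma}\label{sat}
There is a positive integer $M_0\ll(\deg\B)^{O(1)}$ with the following property, for all $\ell$ and $n$. If $e\in R_\ell$ and $ue$ kills $A_\p[\ell^n]$, then $M_0e\in I_\ell+\ell^nR_\ell$.
\end{lemma}

\begin{proof}
Fix a basis $e_1,\dots,e_s$ of $R$, independent of $\p$. The $\Q$-algebra $R'$ generated by $u$ and the $e_i$ is stable under the positive involution $\dagger$, hence semisimple. It is spanned by monomials of length at most $4g^2$ in these generators.

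Given $\ell$, choose $J\subset\{1,\dots,s\}$ so that the $ue_j$ with $j\in J$ give a basis of the image of $uR\otimes\Q_\ell$ in $\End(V_\ell A_\p)$. The trace form of $V_\ell A_\p$ is non-degenerate on the image of $R'\otimes\Q_\ell$, since that image is semisimple. So there are monomials $(v_i)_{i\in J}$ as above with
\[
\delta_\ell:=\det\big(\tr(v_iue_j\mid V_\ell A_\p)\big)_{i,j\in J}\in\Z_\ell\smallsetminus\{0\}.
\]
Let $e$ be as in the statement, and write $ue=\sum_{j\in J}\lambda_jue_j$ on $V_\ell A_\p$, with $\lambda_j\in\Q_\ell$. The traces of the $v_iue$ are divisible by $\ell^n$. By Cramer's rule $\delta_\ell\lambda_j\in\ell^n\Z_\ell$, and therefore $\delta_\ell e\in I_\ell+\ell^nR_\ell$.

It remains to find a small integer divisible by every $\delta_\ell$. Let $\|f\|$ be the operator norm of left multiplication by $f$ on $\End(A_\p)\otimes\mathbb R$, for the scalar product $\operatorname{Tr}(x^\dagger y)$. Its square is the largest root of the minimal polynomial of $f^\dagger f$. Thus $\|e_i\|$ does not depend on $\p$, and $\|u\|\leq(\deg\B)^2$. For $f\in\End(A_\p)$, the eigenvalues of $f$ on $V_\ell A_\p$ are roots of its minimal polynomial, also when $\ell=p$. They are algebraic integers of degree at most $2g$, all of whose complex conjugates have modulus at most $\|f\|$.

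Hence $\delta_\ell$ is an algebraic integer of degree bounded in terms of $g$, with conjugates $\ll(\deg\B)^{O(1)}$. Its norm from $\Q(\delta_\ell)$ to $\Q$ is a non-zero integer of size $\ll(\deg\B)^{O(1)}$, and is divisible by $\delta_\ell$ in $\Z_\ell$. For $\ell\neq p$, linear independence of endomorphisms and their traces do not depend on $\ell$. We can therefore make the same choices for all these primes, and obtain a single integer $\delta_\ell=\delta$. We take for $M_0$ the absolute value of the product of $\delta$ and the norm of $\delta_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Put $M=c_0M_0$. Lemma \ref{isog} gives $e\in R$ with
\[
c_0H_\B[\ell^n]\subset eA[\ell^n]\subset H_\B.
\]
Then $eA_\p[\ell^n]\subset\B$, so $ue$ kills $A_\p[\ell^n]$. By Lemma \ref{sat},
\[
MH_\B[\ell^n]\subset M_0eA[\ell^n]\subset I_\ell\cdot A[\ell^\infty].
\]
For $\ell\neq p$ the last group lies in $B=\sum_{e\in I}eA$, and $B_\p\subset\B$ because $u$ kills $B_\p$. For $\ell=p$, the closure of its reduction is admissible by \eqref{principal}. It is killed by $u$, so it lies in $\B$, and hence in $\B^\ad$.
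\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
We use the following remark, in which $\tau$ is the divisor function. If a random divisor $m$ of $N$ takes each value $m_0$ with probability $\ll(m_0/N)^s$, then
\begin{equation}\label{moment}
\mathbb E(m^{-s})\ll\tau(N)N^{-s}.
\end{equation}

Let $\Sigma$ be the set of abelian subvarieties $\B$ of degree at most $D^g\deg A$ such that $x+\B\subset V$ for some $x\in F$. By Lemma \ref{count}, $\#\Sigma\ll D^{O(1)}$. For $\B\in\Sigma$ put
\[
\theta_\B=\frac1{d+1-\dim\B}\in(0,1],\qquad N_\B=\ord(E+\B)=\ord(a+H_\B).
\]
The measure $\mu_E$ is an average of uniform measures on $L(c)$-orbits. Apply Proposition \ref{key} to each orbit that meets $F$, and average. We obtain
\begin{equation}\label{average}
\rho\ll\sum_{\B\in\Sigma}D^{g\theta_\B}\int\ord(x+\B)^{-\theta_\B(1-\eps)}\,d\mu_E(x).
\end{equation}

If $\pi_\p(\sigma a)$ has order $m$ modulo $\B$, then $m$ divides $N_\B$, and $\sigma(ma)$ lies in the subgroup $\Ators\cap\pi_\p^{-1}(\B)$. The point $ma$ has order $N_\B/m$ modulo $H_\B$. By Theorem \ref{nonconc}, this happens with probability $\ll(m/N_\B)^{1-\eps}$. So \eqref{moment} and \eqref{average} give
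\begin{equation}\label{sum}
\rho\ll\sum_{\B\in\Sigma}\big(D^gN_\B^{-1+2\eps}\big)^{\theta_\B}.
\end{equation}
If the term $\B=0$ is at least half of this sum, then
\[
N_0^{1-2\eps}\ll D^g\rho^{-(d+1)}.
\]
Otherwise some $\B\neq0$ contributes $\gg\rho/\#\Sigma$. Since $1/\theta_\B\leq d$, this gives
\[
N_\B^{1-2\eps}\ll D^{O(1)}\rho^{-d}.
\]
The integer $M$ of Proposition \ref{lift} is $\ll1$ in the first case, and $\ll D^{O(1)}$ in the second. By that proposition $\ord(E+\B^\ad)$ divides $MN_\B$, and so does $\ord(a+B)$ when $p\nmid\ord(a)$. Renaming $\eps$, we get the theorem.\qed

\subsection{Proof of Corollary \ref{equi}}
Let $E_n=\pi_{\p_n}(G_K\cdot a_n)$. To prove (1), we may assume that the $\p_n$ are all equal or all distinct.

\subsubsection{The vertical case}
Let $\p_n=\p$. Choose an admissible $\Cc$ of least dimension such that $\ord(E_n+\Cc)$ is bounded along a subsequence. This is possible because $A_\p$ is admissible. Pass to a subsequence on which this order is a constant $N$ and the set $E_n+\Cc$ is constant. Let $\mathcal Z$ be the image of that set. The orbit of $a_n$ in $\Ators/H_\Cc$ is killed by $N$, so it has at most $N^{2g}$ elements. Hence every coset in $E_n+\Cc$ has mass at least $N^{-2g}$.

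A nowhere dense closed $\mathcal W\subset\mathcal Z$ has dimension less than $\dim\Cc$. Suppose that $\mu_{E_n}(\mathcal W)$ does not tend to $0$. By Theorem \ref{main} and Lemma \ref{count}, there is a fixed $\B$ with $\dim\B\leq\dim\mathcal W$ such that $\ord(E_n+\B^\ad)$ is bounded along a subsequence. This contradicts the choice of $\Cc$. If the orders are prime to $p$, the same argument works with the subvarieties $B_\p$ in place of the admissible ones.

\subsubsection{The horizontal case}
Let the $\p_n$ be distinct, of characteristics $p_n$. Choose $B\subset A$ of least dimension such that $\ord(E_n+B_{\p_n})$ is bounded along a subsequence. We may assume that this order is a constant $N$, prime to every $p_n$. Let $a_n'$ be the prime-to-$p_n$ part of $a_n$. For every $\sigma$, the points $\sigma a_n$ and $\sigma a_n'$ have the same reduction modulo $B_{\p_n}$. Reduction is bijective on prime-to-$p_n$ torsion, for $A$ and for $B$, so $Na_n'\in B$. We may therefore assume that the coset $a_n'+B$ is constant. Its closure $\mathcal Z$ in $\mathcal A$ is irreducible and contains every $E_n$.

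Let $\mathcal W\subsetneq\mathcal Z$ be closed. Almost all its fibres have dimension less than $\dim B$, and they are defined in a fixed degree. Suppose that $\mu_{E_n}(\mathcal W)$ does not tend to $0$. Along a subsequence, Theorem \ref{main} gives subvarieties $\B_n$ of bounded degree, with $\dim\B_n<\dim B$ and $\ord(E_n+\B_n)$ bounded. By Lemma \ref{count}, infinitely many $\B_n$ are reductions of the same abelian subvariety of $A$. This contradicts the choice of $B$, and (1) is proved.

\subsubsection{Closures}
Let $\mathcal V$ be the closure of a union of special $0$-cycles, and let $\mathcal Y$ be one of its irreducible components. Since $\mathcal Y$ has only countably many closed subsets, we can choose cycles $E_n$ of the family and points $x_n\in E_n\cap\mathcal Y$ so that every subsequence of $(x_n)$ is dense in $\mathcal Y$. The basic set $\mathcal Z$ given by (1) then contains $\mathcal Y$. For each component $\mathcal Z_0$ of $\mathcal Z$, the mass of $\mathcal Z_0\cap\mathcal V$ equals that of $\mathcal Z_0$ and does not tend to $0$. Hence $\mathcal Z_0\subset\mathcal V$. So $\mathcal Y\subset\mathcal Z\subset\mathcal V$, and $\mathcal V$ is a finite union of basic sets.

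Conversely, a vertical basic set is the closure of the reduction of a Galois stable set
\[
G_K\cdot a+B_{\mathrm{tors}}+eA[p^\infty].
\]
A horizontal one is the closure of the union of its closed fibres, which are vertical basic sets.\qed

\subsection{Proof of Theorem \ref{division}}
The group $G_K$ acts by affine maps on $P=a+\Ators$. Its elements that are trivial on $\Ators$ act through a finite, Galois stable group of translations $W\subset\Ators$. So the image $\Gamma$ of $G_K$ in $\operatorname{Aut}(\Ators)$ acts on $P/W$.

Choose $\lambda\in L(c)$ with $\lambda_\ell\neq1$ for all $\ell$, and $\lambda_\ell\not\equiv1\pmod\ell$ for $\ell>c+1$. Then $(\lambda-1)\widehat\Z=c_1\widehat\Z$ for an integer $c_1\geq1$ that does not depend on $a$. The fixed points of $\lambda$ in $P/W$ form a coset of the $c_1$-torsion of $\Ators/W$. There are $c_1^{2g}$ of them, and $\Gamma$ permutes them because $\lambda$ is central. They are therefore all fixed by $L(c')$, where $c'=c\cdot(c_1^{2g})!$. Their preimage $Q\subset P$ is a Galois stable coset of a finite group.

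For $z\in Q$ and $l\in L(c')$, the map $x\mapsto z+l(x-z)$ is induced by an element of $G_K$: lift $l$, and correct the lift by a translation in $W$. Hence the translate of $\mu_E$ by $-\pi_\p(z)$ is $L(c')$-invariant. Applying Proposition \ref{key} to $V-\pi_\p(z)$ gives, as in \eqref{average},
\[
\rho\ll\sum_{\B\in\Sigma}D^{g\theta_\B}\int_{G_K}\ord\big(\pi_\p(\sigma a-z)+\B\big)^{-\theta_\B(1-\eps)}\,d\sigma.
\]
Average over $z\in Q$, and replace $z$ by $\sigma z$. The integrand now involves $\sigma y$, where $y$ is uniform in the coset $Y=a-Q\subset\Ators$. By Theorem \ref{nonconc} and \eqref{moment}, the averaged integral is $\ll\mathbb E\big(\ord(y+H_\B)^{-\theta_\B(1-2\eps)}\big)$.

Put $N_\B=\ord(Y+H_\B)$. Suppose that $my\in H_\B$ for some $y\in Y$. Then the image of $mY$ in $\Ators/H_\B$ is a subgroup, say of order $k$, and $N_\B$ divides $mk$. So $my\in H_\B$ has probability $1/k\leq m/N_\B$. A second use of \eqref{moment} yields \eqref{sum}, with $3\eps$ in place of $2\eps$. Finally
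\[
\sigma a-a=\sigma(a-z)-(a-\sigma z),
\]
so $N_\B(\sigma a-a)\in H_\B$ for all $\sigma$. We conclude as in Section \ref{proofmain}.\qed

\section{Optimality, Theorem \ref{sharp}}\label{optimal}

The construction is an elliptic version of the trace polynomials that have many roots in a finite field; compare \cite{BCR}. Write $A=A_1^g$, and let $s(x_1,\dots,x_g)=(x_2,\dots,x_g,x_1)$. Pull back a general hyperplane section of the projective variety $A/\langle s\rangle$. By Bertini's theorem we get an $s$-invariant, geometrically irreducible, ample divisor on $A$. For large $p$ its reduction $\Theta\subset A_\p$ has the same properties, and in particular it has finite stabiliser. By a theorem of Abramovich \cite{Abr}, valid in any characteristic, the union $U$ of the cosets of positive dimension in $\Theta$ is then a proper closed subset of $\Theta$.

The curve $A_1$ is ordinary at $\p$, and the residue field is $\FF_p$. Let $\phi\in\Z[i]$ lift its $q$-power Frobenius, and put
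\[
H=\ker(\phi-s)=\{(y,\phi y,\dots,\phi^{g-1}y):\phi^gy=y\}\cong\Z[i]/(\phi^g-1).
\]
Since $\phi-s$ is separable modulo $\p$, reduction is injective on $H$, and we identify $H$ with its image. This image is isomorphic to $A_1(\FF_{q^g})$. It is also the group of $\FF_q$-points of the twist of $A_\p$ by $s$. The Lang--Weil estimates for the twists of $A_\p$, $\Theta$ and $U$ give
\[
\#H\sim q^g,\qquad\#(H\cap\Theta)\sim q^d,\qquad\#(H\cap U)\ll q^{d-1}.
\]

Let $k=\lceil q^\beta\rceil$. On average, $k$ independent random translates of $H\cap\Theta$ cover a proportion $\gg k/q$ of $H$. So we can choose $h_1,\dots,h_k\in H$ such that $V=\bigcup_j(\Theta+h_j)$ contains $\gg kq^d$ points of $H$. The set $V$ is defined in degree $D\ll k$. After removing the points of $\bigcup_j(U+h_j)$, we still have $\gg kq^d$ points. None of them lies on a coset of positive dimension in $V$.

By the theory of complex multiplication, $G_K$ acts through a subgroup of finite index of $(\Z[i]\otimes\widehat\Z)^\times$. The number of Galois orbits in $H$ is thus at most a constant times the number of ideals dividing $\phi^g-1$, which is $q^{o(1)}$. Some orbit $E$ therefore contains a set $F$ of at least $q^{\beta+d-o(1)}$ of our points, and
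\[
\rho=\#F/\#E\geq q^{\beta-1-o(1)}.
\]

Let $N\ll q^g$ be the common order of the points of $E$. Luca and Shparlinski \cite{LS} proved that, for an ordinary elliptic curve over $\FF_p$, the group of $\FF_{p^n}$-points has exponent $p^{n(1-o(1))}$ as $n\to\infty$. So $H$ has a cyclic subgroup of index $q^{o(1)}$, and $\#E\leq Nq^{o(1)}$. This gives $D/\rho\leq Nq^{-d+o(1)}$. Now apply Theorem \ref{weak}, in which necessarily $\B=0$:
\[
N^{1-o(1)}\leq(D/\rho)^gq^{o(1)}\leq N^gq^{-dg+o(1)}.
\]
Since $g-1=d$, we get $N\geq q^{g-o(1)}$. This completes the proof.\qed

\end{document}
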